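\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{propA}{Proposition A}
\newtheorem*{lemB}{Lemma B}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Bend, Break and Count in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper extends Ran's enumerative form of bend-and-break
\cite[Theorem 1]{R1} from rational curves to curves of any geometric genus
$g$. Ran considers an $n$-dimensional family $Y$ of rational curves on a
surface, with $n\ge3$ and with only two-component degenerations in
codimension 1. He expresses its degree $d(Y)$, the number of members through
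$n$ general points, in terms of its reducible members. Here the family is
arbitrary: nothing is assumed about its degenerations, its deformation theory
or its variation in moduli.

Theorem 1 (Sect.~1) is a closed formula for $d(Y)$ as a sum over the reducible
and non-reduced members. It holds when
\[
n\ \ge\ g+3+\lfloor\log_2(g+1)\rfloor ,
\]
and for $g=0$ it is Ran's formula in Ran's range. Theorem 2 (Sect.~3) removes
the logarithm: a universal boundary formula exists for all $n\ge g+3$, if
irreducible degenerations are also allowed to contribute. Both results concern,
more generally, $(g+1)$-dimensional families through fixed points of a variety
of any dimension. Theorem 2 needs only two fixed points, and the dimension
$g+1$ in it cannot be lowered. Theorem 3 (Sect.~4) is the matching
bend-and-break statement. A family of dimension $g+1$ through two fixed points
always has a reducible or non-reduced member, and in every genus there is a
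family of dimension $g$ which has none.

In genus 0 the hypothesis on degenerations has long been dispensable, thanks to
the divisor relations on spaces of stable maps, see Lee and Pandharipande
\cite{LP}; a closely related method is that of Caporaso and Harris \cite{CH1}.
In positive genus, the recursions of \cite{R2} for elliptic curves and of
\cite{CH2} for all genera concern Severi varieties and rely on their
deformation theory. Mori's bend-and-break \cite{M}, and its optimal form
\cite{JLR}, deform a map from a fixed curve. Chang and Ran \cite{CR} let the
curve vary, but bound complete families of smooth space curves.

Our main tool is Pixton's double ramification relation, proved by Clader and
Janda \cite{CJ} for stable curves, by Bae \cite{B} for stable maps, and by Bae,
Holmes, Pandharipande, Schmitt and Schwarz \cite{BHPSS} for arbitrary families
with a line bundle. Bae observed that in genus 0 it recovers the relations of
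\cite{LP}, and it has been applied to curves on K3 surfaces in \cite{BB}. In
higher genus the relation mixes the degree with cotangent classes and with
irreducible degenerations, and the task is to eliminate these. For Theorem 1
this is done by a sign symmetry. For Theorem 2 we prove a vanishing theorem of
the type of Looijenga \cite{L} and Ionel \cite{I}, for line bundles trivialized
at two points. The device of pushing forward powers of the theta divisor is
taken from \cite{RW,CGJZ}, and the use of the Fourier transform on tautological
classes from \cite{P,Y}.

Two questions remain open for $g\ge1$. On surfaces, the cases $n=g+1$ and
$n=g+2$ are not decided here; for $n\le g$ no formula in terms of reducible and
non-reduced members can exist (Sect.~2(c)). Also, the boundary class of
Theorem 2 is shown to exist but is not given in closed form.

\section{General formula}

We work over $\mathbb C$, and Chow groups have rational coefficients. Let $S$
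be a smooth projective variety and $L$ a line bundle on $S$. A \emph{based
family} is a projective scheme $T$ of pure dimension with a family of
$k$-pointed stable maps of genus $g$,
\[
\pi:\cC\to T,\qquad p_1,\dots,p_k:T\to\cC,\qquad f:\cC\to S,
\]
of a fixed homology class, such that $k\ge2$ and the maps $f\circ p_i$ are
constant, with distinct values $s_1,\dots,s_k$. Let $d$ be the degree of $f^*L$
on the fibres and put
\[
\kappa=\pi_*\big(c_1(f^*L)^2\big),\qquad \psi_i=c_1(p_i^*\omega_\pi).
\]
When $\dim T=g+1$, the \emph{degree} of the family is
\begin{equation}\label{deg}
d_L(T)=\int_T\kappa^{g+1}.
\end{equation}
For very ample $L$ it counts the members meeting $g+1$ general linear sections
of codimension 2.

Families on surfaces reduce to this setting as follows. Let $S$ be a surface and
$\{\bar C_y:y\in Y\}$ a family of curves on $S$, with $Y$ an irreducible
projective variety of dimension $n\ge g+3$ and with general member integral of
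geometric genus $g$. By stable reduction there are a projective variety $Y'$, a
generically finite map $Y'\to Y$ of some degree $e$, and a family of stable maps
over $Y'$ whose general member is the normalization of $\bar C_y$. Put
$k=n-g-1$ and
\[
Y'_k=Y'\times_{\overline{\mathcal M}_{g,0}(S)}\overline{\mathcal M}_{g,k}(S).
\]
This is irreducible of dimension $n+k$. Its fibre $T$ over a general point of
$S^k$ is empty or a based family of dimension $g+1$, and
\begin{equation}\label{surf}
d_L(T)=e\,(L^2)^{g+1}\,d(Y).
\end{equation}
Indeed, \eqref{deg} is $(L^2)^{g+1}$ times the degree of the map from the
$(g+1)$-fold fibre power of $\cC/T$ to $S^{g+1}$. A general fibre of that map is
reduced and consists of the points of $Y'$ whose curve contains $n$ general
points of $S$.

Next we define the boundary contributions. Let $\dim T=g+1$. Let $\Gamma$ be a
prestable graph of genus $g$ with $k$ legs and edge set $E(\Gamma)$, and let
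$j_\Gamma:\mathfrak M_\Gamma\to\mathfrak M_{g,k}$ be the gluing map of stacks of
prestable curves. The scheme $T\times_{\mathfrak M_{g,k}}\mathfrak M_\Gamma$
carries the class $j_\Gamma^![T]$, of dimension $g+1-|E(\Gamma)|$. It splits
into open and closed pieces according to the classes $\beta_v\in H_2(S,\Z)$ of
the subcurves belonging to the vertices $v$. We call $Z=(\Gamma,(\beta_v))$ a
\emph{type}, and write $T_Z$ for the corresponding piece and $[T_Z]$ for its
class. A sum over types runs over isomorphism classes of $\Gamma$ and, for each,
over all functions $v\mapsto\beta_v$. A type is \emph{broken} if at least two of
the $\beta_v$ are nonzero. At each point of such a $T_Z$ the image cycle is
reducible or non-reduced.

Let $m,a_1,\dots,a_k$ be integers with $\sum a_i=md$. A \emph{weighting mod $r$}
of $Z$ is a function $w$ from the half-edges of $\Gamma$, legs included, to
$\{0,\dots,r-1\}$ such that, modulo $r$,
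\[
w(\text{leg }i)\equiv a_i,\qquad
w(h)+w(h')\equiv0\ \text{ on each edge }(h,h'),\qquad
\sum_{h\text{ at }v}w(h)\equiv m\,L.\beta_v .
\]
Consider
\begin{equation}\label{PZ}
\frac{r^{-h^1(\Gamma)}}{|\Aut\Gamma|}\sum_w\int_{[T_Z]}
\exp\Big(\tfrac12\sum_i a_i^2\psi_i-\tfrac12m^2\kappa\Big)
\prod_{(h,h')\in E(\Gamma)}
\frac{1-\exp\big(-\frac12w(h)w(h')(\psi_h+\psi_{h'})\big)}{\psi_h+\psi_{h'}} .
\end{equation}
For large $r$ this is a polynomial in $r$ \cite[\S0.3]{BHPSS}. Let $P_Z(m,a)$ be
its constant term. Pixton's relation \cite[Theorem 8]{BHPSS} holds in every
codimension greater than $g$ in the operational Chow ring of the Picard stack,
and so applies to any family. In codimension $g+1$, for the line bundle
$f^*L^{m}$, it reads
\begin{equation}\label{Pix}
\sum_Z P_Z(m,a)=0 .
\end{equation}
Here we have used that the classes $\xi_i$ of \cite{BHPSS} vanish, because
$f\circ p_i$ is constant, and that the vertex classes $\eta(v)$ there add up to
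$m^2\kappa$.

Now set
\[
c=\lfloor\log_2(g+1)\rfloor+2 ,
\]
so that $2^c\ge2g+4$. Every odd integer $m$ with $|m|<2^c$ can be written
uniquely as $m=\sum_{i=1}^c\varepsilon_i2^{i-1}$ with $\varepsilon_i=\pm1$.
Supposing $k\ge c$, define
\begin{equation}\label{Br}
a_i(m)=\begin{cases}\varepsilon_i2^{i-1}d,& i\le c,\\ 0,& i>c,\end{cases}
\qquad\qquad
\Br(m)=\sum_{Z\text{ broken}}P_Z\big(m,a(m)\big).
\end{equation}

\begin{theorem}
Let $T$ be a based family of genus $g$ and dimension $g+1$ with $k\ge c$ marked
points. Then for any line bundle $L$ on $S$,
\begin{equation}\label{main}
d_L(T)=\frac{(-1)^g\,(g+1)!}{2^{g+1}\,(2g+2)!}\,
\sum_{j=0}^{2g+2}(-1)^j\binom{2g+2}{j}\Br(2j-2g-1).
\end{equation}
In particular, for a family $Y$ of curves of geometric genus $g$ on a surface,
of dimension $n\ge g+3+\lfloor\log_2(g+1)\rfloor$, the right side of
\eqref{main} equals $e\,(L^2)^{g+1}d(Y)$.
\end{theorem}

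\begin{proof}
Let $Z$ be a type which is not broken and has $T_Z\neq\emptyset$. As
$s_1\neq s_2$, exactly one vertex $v_0$ has nonzero class. A connected component
of $\Gamma\setminus\{v_0\}$ represents a connected curve contracted by $f$. Since
the $s_i$ are distinct, \emph{each such component carries at most one leg}.

In the definition of a weighting of $Z$, the congruence at $v_0$ follows from the
others, because $\sum a_i=md$. The congruence at any other vertex has right side
0. Thus the set of weightings depends on $m$ only through $a$.

Suppose we change the sign of one $a_i$. If leg $i$ lies at $v_0$, the conditions
on the edges are unchanged. If it lies on a component $\Gamma_i$ of
$\Gamma\setminus\{v_0\}$, replace $w$ by $-w$ mod $r$ on leg $i$ and on both
halves of every edge meeting $\Gamma_i$. As $\Gamma_i$ has no other leg, this is
a bijection from the old weightings to the new ones. On each affected edge it
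interchanges $w(h)$ and $w(h')$, so it preserves the products $w(h)w(h')$.

The vectors $a(m)$ differ from one another only in signs. Hence, for $a=a(m)$,
neither the sum over $w$ of the edge products in \eqref{PZ} nor the class
$\sum a_i^2\psi_i$ depends on $m$. The only dependence on $m$ is through
$\exp(-m^2\kappa/2)$. So $P_Z(m,a(m))$, for odd $m$ with $|m|<2^c$, is given by a
polynomial in $m$ of degree at most $2(g+1-|E(\Gamma)|)$.

By \eqref{Pix}, $-\Br(m)$ is the sum of these polynomials. It therefore has
degree at most $2g+2$. Only the graph without edges contributes to its
coefficient of $m^{2g+2}$, which is
\[
\frac{(-1)^{g+1}}{2^{g+1}(g+1)!}\,d_L(T).
\]
The $2g+3$ odd numbers $-2g-1,\dots,2g+3$ all satisfy $|m|<2^c$. The
$(2g+2)$-nd difference with step 2 on these numbers is $2^{2g+2}(2g+2)!$ times the
coefficient of $m^{2g+2}$. This gives \eqref{main}, and the last assertion
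follows from \eqref{surf}.
\end{proof}

\section{Examples}

\noindent\emph{(a) Rational curves.}
For $g=0$ we have $c=2$, with $a(3)=(d,2d)$ and $a(1)=-a(-1)=(-d,2d)$. A broken
type which contributes has two components $C_1,C_2$, of $L$-degrees $d_1,d_2$,
and
\[
P_Z(m,a)=-\tfrac12\Big(md_1-\sum_{p_i\in C_1}a_i\Big)^2\deg[T_Z].
\]
Formula \eqref{main} becomes $d_L(T)=\frac14(\Br(3)-\Br(1))$. Label the
components so that $p_2\in C_2$. If $p_1\in C_1$, the coefficient of $\deg[T_Z]$
is $-\frac18\big((3d_1-d)^2-(d_1+d)^2\big)=d_1d_2$. Otherwise it is $-d_1^2$.
Thus
\begin{equation}
d_L(T)=\sum_{p_1\in C_1,\ p_2\in C_2}d_1d_2\deg[T_Z]\ -\sum_{p_1,p_2\in C_2}d_1^2\deg[T_Z].
\end{equation}
Over a smooth base curve, a node at which $\cC$ has an $A_{\ell-1}$ singularity
counts $\ell$ times in $[T_Z]$. So this is formula (1.4) of \cite{R1}.

\medskip
\noindent\emph{(b) Plane cubics.}
As a check in genus 1, let $Y=\PP^9$ be the family of all plane cubics and let $L$
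be a line. Then $k=7$ and $c=3$, with
\[
a(1)=(-3,-6,12),\qquad a(3)=(3,-6,12),\qquad a(5)=(-3,6,12),
\]
and \eqref{main} reads $d_L(T)=-\frac1{48}\big(\Br(5)-3\Br(3)+2\Br(1)\big)$. We
suppress the common factor $e$. The broken curves are the 21 unions of a line
through two of the seven points with the conic through the other five. Each has
two nodes and contributes
\[
-\frac{u^4}{24}+\frac{u^2}{12}-\frac1{120},\qquad
u=m-\sum_{s_i\in\text{line}}a_i(m),
\]
to $\Br(m)$. For $m=1,3,5$ the sums of $u^4$ over the 21 lines are
$83919,\ 75087,\ 58575$, and the sums of $u^2$ are $939,\ 891,\ 795$. The
quadratic and constant terms cancel, leaving
\[
d(Y)=\frac{58575-3\cdot75087+2\cdot83919}{48\cdot24}=1 .
\]
The irreducible nodal and cuspidal cubics do not enter the calculation.

\medskip
\noindent\emph{(c) Families which do not break.}
Let $S$ be a K3 surface whose Picard group is generated by an ample class $L$ of
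genus $g\ge2$. A general linear subsystem of $|L|$ of any dimension $n\le g$ has
degree 1, and all its members are integral. The same holds for a general pencil of
plane cubics, with $n=g=1$. So no formula in terms of broken curves can hold for
$n\le g$, and the range of Theorem 1 on surfaces is within $c$ of the best
possible.

\section{Two base points}

We now lower the number of base points from $c$ to 2. For $d>0$ let
$\fP=\fP_{g,d}$ be the stack of 2-pointed prestable curves $(C,p_1,p_2)$ of genus
$g$ with a line bundle $\cL$ of degree $d$, trivialized at $p_1$ and $p_2$, such
that $\cL$ is nef and $H=\omega_C(p_1+p_2)\otimes\cL^3$ is ample. It is smooth
and of finite type. Automorphisms act faithfully on $H^0(C,H^N)$ for large $N$, so
$\fP$ is a quotient stack and the intersection theory of \cite{EG} applies. Let
$\partial\fP$ be the divisor of singular curves.

If $L$ is ample, a based family $T$ maps to $\fP$ by forgetting $p_3,\dots,p_k$,
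stabilizing, and taking $\cL=f^*L$. Let $\partial T$ be the preimage of
$\partial\fP$. It is the discriminant locus of the underlying family of unpointed
stable maps, and plays the role of the boundary $\partial Y$ of \cite{R1}. As
$\fP$ is smooth, a cycle $B$ supported on $\partial\fP$ has a refined product
$[T]\cdot B\in A_*(\partial T)$.

\begin{theorem}
\textup{(i)} Let $\pi:\cC\to M$ be a family of smooth curves of genus $g$ over a
smooth variety or quotient stack, with disjoint sections $p_1,p_2$. Let $\cL$ be a
line bundle of fibre degree $d$ which is trivial along both sections, with
$d\ne0$ if $g=0$, and put $\kappa=\pi_*(c_1(\cL)^2)$. Then every monomial of
degree $g+1$ in $\kappa,\psi_1,\psi_2$ vanishes in $A^{g+1}(M)$.

\textup{(ii)} There is a cycle $B_{g,d}$ of codimension $g+1$ in $\fP$, supported
on $\partial\fP$ and depending only on $g$ and $d$, such that
\[
d_L(T)=\deg\big([T]\cdot B_{g,d}\big)
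\]
for every $S$, every ample $L$, and every based family $T$ of genus $g$, dimension
$g+1$ and $L$-degree $d$. In particular this computes $e\,(L^2)^{g+1}d(Y)$ for
every family of dimension $n\ge g+3$ on a surface.

\textup{(iii)} The exponent $g+1$ is optimal for all $g$ and $d>0$: the class
$\kappa^g$ on $\fP$ is not supported on $\partial\fP$.
\end{theorem}

\begin{proof}
(i) For divisor classes $D,D'$ on a family of smooth curves put
$(D,D')=-\pi_*(D\cdot D')$. This pairing commutes with base change. For a section
$x$ we have $(x,D)=-x^*D$ and $(x,x)=x^*c_1(\omega_\pi)$. The relation we need is
\begin{equation}\label{theta}
(D,D)^{g+1}=0\qquad\text{if $D$ has fibre degree }0 .
\end{equation}
It goes back to Deninger and Murre \cite{DM}, and is the case of
\cite[Theorem 8]{BHPSS} in which the curves are smooth and all $a_i=0$.

If $g=0$, apply \eqref{theta} to $\cL-dp_1$, $\cL-dp_2$ and $p_1-p_2$. This gives
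$\kappa=d^2\psi_1=d^2\psi_2$ and $\psi_1+\psi_2=0$, so all three classes vanish.

Let $g\ge1$. The class $q=c_1(\omega_\pi(p_1+p_2))/2g$ has fibre degree 1 and is
trivial along $p_1$ and $p_2$. Let $\cC^\nu$ be the $\nu$-fold fibre power of
$\cC/M$, and let $x_1,\dots,x_\nu$ be the tautological sections of the curve pulled
back to $\cC^\nu$. With indeterminates $t_1,t_2,\tau_1,\dots,\tau_\nu$, put
\[
D=\cL-dq+t_1(p_1-q)+t_2(p_2-q)+\sum_j\tau_j(x_j-q),\qquad z=\tfrac12(D,D).
\]
Then $z$ is a polynomial with coefficients in $A^1(\cC^\nu)$. By \eqref{theta},
$z^{g+1}$ vanishes at all rational values of the indeterminates, hence
identically. Apply $\partial_{t_1}-\partial_{t_2}$ to it. Since
$(\partial_{t_1}-\partial_{t_2})z=(p_1-p_2,D)$, we obtain
\begin{equation}\label{rel}
\Big(t_1\psi_1-t_2\psi_2-\sum_j\tau_j\big([x_j=p_1]-[x_j=p_2]\big)\Big)\,z^g=0 .
\end{equation}

To organize the consequences of \eqref{rel}, introduce the polynomial ring
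\[
R=\Q[\psi_1,\psi_2,\,l_1,l_2,\,k_2,k_3,k_4,\dots]
\]
and the $\Q[\psi_1,\psi_2]$-linear map $F:R\to A^*(M)$ given by
\[
F\big(l_1^{i_1}l_2^{i_2}k_{b_1}\cdots k_{b_\nu}\big)
=(\cC^\nu\to M)_*\Big[\partial_{t_1}^{i_1}\partial_{t_2}^{i_2}
\partial_{\tau_1}^{b_1}\cdots\partial_{\tau_\nu}^{b_\nu}\,\frac{z^g}{g!}\Big]_{t=\tau=0}.
\]
(This is a form of the Fourier transform on the Jacobian, but we use only the
definition.) Apply the same differential operator and push-forward to
\eqref{rel}. The divisor $[x_j=p_i]$ is a copy of $\cC^{\nu-1}$. On it $z$ depends
on $t_i$ and $\tau_j$ only through $t_i+\tau_j$, so that $\partial_{\tau_j}$ may be
replaced by $\partial_{t_i}$. The Leibniz rule now gives
\begin{equation}\label{nabla}
F\circ\nabla=0,\qquad\text{where}\quad
\nabla=\psi_1\frac{\partial}{\partial l_1}-\psi_2\frac{\partial}{\partial l_2}
-\sum_{b\ge2}b\,\big(l_1^{b-1}-l_2^{b-1}\big)\frac{\partial}{\partial k_b}.
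\end{equation}
By Proposition A of the Appendix, the image of $\nabla$ contains
$\Psi\,l_1^ik_2^\nu$ for all $i,\nu\ge0$ and every monomial $\Psi$ of degree
$\nu+1$ in $\psi_1,\psi_2$. Therefore
\begin{equation}\label{Fzero}
\Psi\cdot F(l_1^ik_2^\nu)=0 .
\end{equation}

It remains to compute $F(l_1^ik_2^\nu)$. Write $D=D'+\tau(x-q)$, where $x=x_\nu$ and
$\tau=\tau_\nu$, and put $z'=\frac12(D',D')$. View $\cC^\nu$ as the total space of
the curve over $\cC^{\nu-1}$, with projection $\rho$. Modulo classes pulled back by
$\rho$, we have
\[
(D',x-q)\equiv-D',\qquad (x-q,x-q)\equiv c_1(\omega_\rho)+2q .
\]
As $D'$ has fibre degree 0, it follows that $\rho_*\big((D',x-q)^2\big)=-2z'$ and
$\rho_*(x-q,x-q)=2g$. Hence for $j\ge1$
\[
\rho_*\Big[\partial_\tau^2\,\frac{z^j}{j!}\Big]_{\tau=0}
=2(g-j+1)\,\frac{z'^{\,j-1}}{(j-1)!}.
\]
Iterating, we find for $0\le\nu\le g$
\[
F(l_1^ik_2^\nu)=\frac{2^\nu\,\nu!}{(g-\nu)!}\,\Big[\partial_{t}^{\,i}\,z_0(t)^{g-\nu}\Big]_{t=0},
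\]
where $z_0(t)=\frac12(D_t,D_t)$ and $D_t=\cL-dq+t(p_1-q)$. By \eqref{Fzero}, the
polynomial $\Psi\,z_0(t)^{g-\nu}$ is identically zero. At $t=-d$ we have
$D_t=\cL-dp_1$ and $2z_0=d^2\psi_1-\kappa$. Thus
\[
\Psi\cdot(d^2\psi_1-\kappa)^{g-\nu}=0\qquad(0\le\nu\le g,\ \deg\Psi=\nu+1).
\]
Also $(d^2\psi_1-\kappa)^{g+1}=0$ by \eqref{theta}. These expressions span the forms
of degree $g+1$ in $\kappa,\psi_1,\psi_2$, which proves (i).

(ii) By (i), $\kappa^{g+1}$ vanishes on $\fP\setminus\partial\fP$. By the exact
sequence
\[
A_*(\partial\fP)\to A_*(\fP)\to A_*(\fP\setminus\partial\fP)\to0,
\]
it is represented by a cycle $B_{g,d}$ supported on $\partial\fP$. The class
$\kappa$ on $T$ is unchanged by forgetting marked points, so it is pulled back from
$\fP$. The formula follows, and \eqref{surf} gives the last assertion.

(iii) Fix a smooth curve $(C,p_1,p_2)$. Let $\cL$ be the Poincar\'e bundle on
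$C\times\operatorname{Pic}^d(C)$, trivialized along $p_1$, and let
$M\to\operatorname{Pic}^d(C)$ be the $\mathbb G_m$-bundle of trivializations at $p_2$.
Then $M$ maps to $\fP\setminus\partial\fP$. The bundle is topologically trivial, so
the cohomology of $\operatorname{Pic}^d(C)$ injects into that of $M$. In cohomology
$\kappa=-2\theta$, where $\theta$ is the principal polarization. Hence
$\kappa^g\ne0$ on $M$.
\end{proof}

\section{Breaking}

Theorem 2 forces a $(g+1)$-dimensional family through two points to degenerate,
but would allow the degenerate curves to stay integral. The next result excludes
this. Its proof, like that of \cite[Theorem 1]{R1}, is a calculation with two
contracted sections on a fibred surface. The base curve has to be chosen
specially, and this choice uses up $g$ parameters.

\begin{theorem}
Let $s_1\ne s_2$ be points of a projective variety $S$. Let $Y$ be an irreducible
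closed subvariety of the Chow variety of $S$ whose general member is an integral
curve of geometric genus $g$ through $s_1$ and $s_2$. If $\dim Y\ge g+1$, then some
member of $Y$ is reducible or non-reduced. For every $g$ there is such a family with
$\dim Y=g$ and all members integral.
\end{theorem}

\begin{proof}
Suppose that $\dim Y\ge g+1$ and all members are integral. Choose a smooth
projective variety $T$, generically finite over $Y$, carrying a family of 2-pointed
stable maps with $f\circ p_i=s_i$ whose general member is the normalization of the
corresponding curve. Every fibre has exactly one component not contracted by $f$.
Take $L$ very ample, and write $L$ also for its pull-backs. The class $\kappa$ is the
pull-back of the hyperplane class of the Chow variety, so it is big. By Kodaira's
lemma there are a constant $c_0>0$ and a proper closed subset $T_0\subset T$ such
that
\begin{equation}\label{big}
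\kappa.B>0,\qquad\psi_2.B\le c_0\,\kappa.B
\end{equation}
for every irreducible curve $B\not\subset T_0$.

Fix an integer $N>g+gdc_0$. On the generic fibre, $NL-(Nd-g)p_1$ has degree $g$, so
it has a nonzero section. Thus on the generic fibre
\[
NL\sim ap_1+bp_2+D,
\]
where $a,b\ge0$, the divisor $D$ is effective and contains neither $p_1$ nor $p_2$,
and $b+\deg D\le g$. Put $\delta=\deg D$.

A general pencil of hyperplanes defines a nonconstant map $\varphi$ from the generic
fibre to $\PP^1$. The divisor $\varphi_*D$ defines a rational map
$T\dashrightarrow\operatorname{Sym}^\delta\PP^1=\PP^\delta$. Since $\dim T>\delta$,
this map is constant on some irreducible curve $B$ through a general point of $T$.
Let $X$ be the minimal resolution of the family pulled back to the normalization of
$B$, and write $D$ also for the corresponding horizontal divisor on $X$. Note that
$L^2=\kappa.B$ on $X$.

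By the choice of $B$, the points of $\varphi_*D$ correspond to fixed hyperplanes
$H_1,\dots,H_\delta$ of the pencil, and $f^*(H_1+\dots+H_\delta)-D$ is effective. As
$L$ is nef,
\begin{equation}\label{LD}
L.D\le g\,\kappa.B .
\end{equation}
Each fibre of $X$ is reduced and has just one non-contracted component. So,
numerically,
\begin{equation}\label{NL}
NL\equiv ap_1+bp_2+D+\mu\Phi+V,
\end{equation}
where $\Phi$ is a fibre, $\mu\in\Z$, and $V$ is supported on the fibre components
contracted by $f$. Intersecting \eqref{NL} with $L$ and using \eqref{LD} gives
\begin{equation}\label{lower}
(N-g)\,\kappa.B\le\mu d .
\end{equation}

The intersection form on the contracted fibre components is negative definite. So
there is a unique $\Q$-divisor $G$ supported on them such that $\hat p=p_2+G$ is
orthogonal to all of them. The divisor $G$ is effective, and each connected component
of its support meets $p_2$. Hence $f$ maps the support of $\hat p$ to $s_2$. It
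follows that
\[
\hat p.L=\hat p.p_1=\hat p.V=0,\qquad \hat p.\Phi=1,\qquad \hat p.D\ge0,\qquad
\hat p.p_2\ge p_2^2=-\psi_2.B .
\]
Intersecting \eqref{NL} with $\hat p$ and using \eqref{big} gives
$\mu\le b\,\psi_2.B\le gc_0\,\kappa.B$. With \eqref{lower} this yields
$N\le g+gdc_0$, a contradiction.

For the last assertion, let $S$ be the double cover of $\PP^{g+1}$ given by
\[
y^2=x^{2g+2}+\sum_{i=0}^gA_i(z_0,\dots,z_g)\,x^i,
\]
where the $A_i$ are general forms of degree $2g+2-i$. They have no common zero in
$\PP^g$. The preimages of the lines through $o=(1:0:\dots:0)$ form a family
parametrized by $\PP^g$. All contain the two points over $o$, and the general one is
smooth of genus $g$. Each has an equation $y^2=x^{2g+2}+A(x)$ with $A\ne0$ and
$\deg A\le g$. If the right side were a square $h^2$, then
$A=(h-x^{g+1})(h+x^{g+1})$ would have a factor of degree $g+1$. So every member is
integral.
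\end{proof}

\section*{Appendix: The image of the derivation $\nabla$}

Let $R$ and $\nabla$ be as in \eqref{nabla}. We give $R$ two gradings. The
\emph{weight} of $\psi_i,\ l_i,\ k_b$ is $0,\ 1,\ b$ respectively, and their
\emph{excess} is $1,\ 0,\ -1$. Then $\nabla$ lowers weight by 1 and raises excess
by 1.

\begin{propA}
Every element of $R$ of excess $1$ lies in $\nabla R$.
\end{propA}

The proof rests on a lemma about partitions. Write a partition with all parts at
least 2 as its vector of multiplicities $\mu=(\mu_2,\mu_3,\dots)$. Put
$|\mu|=\sum b\mu_b$ and $\ell(\mu)=\sum\mu_b$, and let $e_b$ be the partition with
the single part $b$. For $n\ge0$ let $\Pi_n$ be the set of such partitions with
$|\mu|\le n$, including the empty one.

\begin{lemB}
Let $\phi:\Pi_n\to\Q$ be the restriction of a polynomial of degree at most $j$ in
the $\mu_b$. If $\phi(\mu)=0$ whenever $|\mu|-\ell(\mu)\ge n-2j-1$, then $\phi=0$.
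\end{lemB}

\begin{proof}
We use induction on $j$, for all $n$ at once. The case $j=-1$ is that of the zero
polynomial. Let $j\ge0$, and let $a,b\ge2$ with $a+b\le n$. The function
\[
\mu\mapsto\phi(\mu+e_a+e_b)-\phi(\mu+e_{a+b})
\]
on $\Pi_{n-a-b}$ has degree at most $j-1$. Both of its terms vanish when
$|\mu|-\ell(\mu)\ge(n-a-b)-2(j-1)-1$. By induction it is zero. So merging two parts
does not change $\phi$, and $\phi(\mu)=h(|\mu|)$ for a function $h$ on
$\{0,1,\dots,n\}\setminus\{1\}$.

By hypothesis $h(w)=0$ for $w\ge\max(2,n-2j)$, and $h(0)=0$ if $n\le2j+1$. Put
$\Delta_ah(w)=h(w+a)-h(w)$. As $\phi$ has degree at most $j$,
\[
\Delta_{a_0}\cdots\Delta_{a_j}h(w)=0\qquad\text{if }\ w\ge0,\ \ w\ne1,\ \ a_i\ge2,\ \
w+\textstyle\sum a_i\le n .
\]
Suppose $h\neq0$, and let $w_0$ be the largest number with $h(w_0)\ne0$. If
$w_0\le n-2j-2$, then $0=\Delta_2^{j+1}h(w_0)=\pm h(w_0)$, which is impossible. So
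$w_0=n-2j-1\ge2$.

If $w_0\ne3$, the equations $\Delta_2^{j+1}h(w_0-2)=0$ and
$\Delta_2^j\Delta_3h(w_0-2)=0$ read
\[
h(w_0-2)=(j+1)\,h(w_0),\qquad h(w_0-2)=j\,h(w_0),
\]
so $h(w_0)=0$. If $w_0=3$, then $n=2j+4$. The equations $\Delta_2^{j+1}h(2)=0$,
$\Delta_2^{j+1}h(0)=0$ and $\Delta_2^j\Delta_3h(0)=0$ give in turn $h(2)=0$, $h(0)=0$
and $h(3)=0$. In both cases we have a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition A]
Let $f\in R$ have excess 1. We may assume that it has pure weight $n-1$. Put
$R_i=R[\psi_i^{-1}]$ and $R_{12}=R[\psi_1^{-1},\psi_2^{-1}]$, so that
$R_1\cap R_2=R$. The elements $\sigma_1=l_1/\psi_1$ and $\sigma_2=-l_2/\psi_2$ satisfy
$\nabla\sigma_i=1$. So the finite sums
\[
f_i=\sum_{j\ge0}\frac{(-1)^j}{(j+1)!}\,\sigma_i^{j+1}\,\nabla^jf\ \in R_i
\]
satisfy $\nabla f_i=f$. They have weight $n$ and excess 0. Let $W\subset R_{12}$ be
the space of elements of weight $n$ and excess 0 killed by $\nabla$. It suffices to
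prove
\begin{equation*}
W=(W\cap R_1)+(W\cap R_2).\tag{A.1}
\end{equation*}
For then $f_1-f_2=o_1-o_2$ with $o_i\in W\cap R_i$, and $f_1-o_1=f_2-o_2$ is a
preimage of $f$ in $R$.

The elements
\[
A=\psi_2l_1+\psi_1l_2,\qquad K_b=k_b+\frac{l_1^b}{\psi_1}+\frac{l_2^b}{\psi_2}\quad(b\ge2)
\]
are killed by $\nabla$. The ring $R_{12}$ is a polynomial ring over
$\Q[\psi_1^{\pm1},\psi_2^{\pm1}]$ in $\sigma_1$, $A$ and the $K_b$. In these
coordinates $\nabla=\partial/\partial\sigma_1$, so its kernel is
$\Q[\psi_1^{\pm1},\psi_2^{\pm1}][A,K_2,K_3,\dots]$. In the fraction field put
\[
t=\frac{\psi_2}{\psi_1},\qquad y_b=\frac{\psi_1^b\psi_2K_b}{A^b},\qquad
y_b'=\frac{\psi_1\psi_2^bK_b}{A^b}=t^{b-1}y_b .
\]
These have weight 0 and excess 0. So $W$ has a basis consisting of the elements
\[
E(\mu;j,j')=\Big(\frac A{\psi_1}\Big)^ny^\mu\,t^{-j-1}
=\Big(\frac A{\psi_2}\Big)^ny'^{\,\mu}\,t^{\,j'+1},
\]
where $\mu\in\Pi_n$ and $j,j'$ are integers with
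\begin{equation*}
j+j'=n-2-|\mu|+\ell(\mu).\tag{A.2}
\end{equation*}

Let $\lambda$ be a linear form on $W$ vanishing on $W\cap R_1$ and on $W\cap R_2$. We
must show that $\lambda=0$. Define functions $\phi_j,\phi'_{j'}$ on $\Pi_n$ by
\[
\phi_j(\mu)=\phi'_{j'}(\mu)=\lambda\big(E(\mu;j,j')\big),
\]
with $j,j'$ related by (A.2).

Since $A/\psi_1\equiv l_2$ modulo $\psi_2R_1$, the element
$K_b-A^b/(\psi_1^b\psi_2)$ lies in $R_1$. Equivalently, $A^b(y_b-1)\in\psi_2R_1$.
Therefore
\[
\Big(\frac A{\psi_1}\Big)^nt^{-j-1}\prod_b(y_b-1)^{\mu_b}\ \in\ W\cap R_1
\qquad\text{if }\ \mu\in\Pi_n,\ \ \ell(\mu)>j ,
\]
and $\lambda$ kills this element. Now expand
\[
y^\mu=\sum_{\mu'\le\mu}\ \prod_b\binom{\mu_b}{\mu_b'}(y_b-1)^{\mu'_b}.
\]
Only the terms with $\ell(\mu')\le j$ contribute to $\phi_j(\mu)$. So $\phi_j$ is the
restriction of a polynomial of degree at most $j$, and it is zero for $j<0$.
Interchanging the indices 1 and 2 of $\psi_i$ and $l_i$ shows the same for
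$\phi'_j$.

Suppose $\lambda\ne0$. Let $j\ge0$ be the least integer for which $\phi_j$ or
$\phi'_j$ is nonzero. By symmetry we may assume $\phi_j\ne0$. If
$|\mu|-\ell(\mu)\ge n-2j-1$, then (A.2) gives $j'<j$, so
$\phi_j(\mu)=\phi'_{j'}(\mu)=0$. By Lemma B, $\phi_j=0$. This contradiction proves
(A.1).
\end{proof}

\end{document}
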